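\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\g}{{\mathfrak g}}

\title{A short proof of $L^p$-improving estimates for averages on polynomial curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle
\begin{abstract}
Gressman proved that every measurable subset of the line has a fixed share of its mass in an interval on which all polynomials of a given degree, together with their derivatives, are controlled by their $L^1$-norms on the set. Here this is deduced from one application of Lagrange interpolation and the pigeonhole principle. The interval is always one of a few explicit intervals between quantiles of the set. A short proof is then given of Gressman's endpoint restricted weak-type estimates for averages on polynomial curves.
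\end{abstract}

This paper gives short proofs, at full strength, of the two principal theorems of Gressman \cite{g2009}. The first is an inequality on the real line, stated here with an explicit constant. Throughout, $|K|$ is the Lebesgue measure of $K$.
\begin{theorem}\label{interval}
Let $K \subset \R$ be measurable, let $n \geq 1$, and let $0 < \epsilon < 1$. There is an interval $I$ with $|K \cap I| \geq \frac{1-\epsilon}{n}|K|$ such that
\begin{equation}\label{ineq}
\int_K |p(t)|\,dt \geq c_{n,\epsilon} |K|^{j+1} \sup_{I} |p^{(j)}|, \qquad c_{n,\epsilon} := \frac{\epsilon(1-\epsilon)^n}{2^n (n+1)!\, n^{n+1}},
\end{equation}
for every polynomial $p$ of degree at most $n$ and every $j = 0,\ldots,n$.
\end{theorem}
The difficulty is that $I$ may not depend on $p$. The idea of the proof is to cut $K$ into $n+1$ thin pieces alternating with $n$ thick ones, and to pick an interpolation node in each thin piece. Wherever the nodes fall, interpolation is stable on one of the $n$ gaps between them. Some thick piece therefore lies in a stable gap for at least $1/n$ of all choices of nodes, and averaging over those choices gives \eqref{ineq}.

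The second theorem supplies, for polynomial curves, the endpoints missing from the work of Tao and Wright \cite{tw}. Let $U \subset \R^{d+1}$ be an open ball, let $\pi_1,\pi_2 : U \to \R^d$ be smooth submersions, and let $X_1,X_2$ be smooth nonvanishing vector fields with $d\pi_i(X_i) = 0$. For a word $w \in \{1,2\}^k$, $k \geq 1$, put
\[ X_w := [X_{w_1},[X_{w_2},\ldots,[X_{w_{k-1}},X_{w_k}]\ldots]], \]
and assume that $X_w \equiv 0$ for all sufficiently long words. With the convention $X_{k+2} = X_k$, set
\[ \Phi_x(t) := \exp(t_1X_1) \circ \cdots \circ \exp(t_{d+1}X_{d+1})(x), \qquad J_x(t) := \det D_t\Phi_x(t). \]
\begin{theorem}\label{average}
Suppose that $\partial_t^\alpha J_{x_0}(0) \neq 0$ for some $x_0 \in U$ and some multiindex $\alpha$. Let
\[ A_1 := \sum_{k\ \mathrm{odd}} (\alpha_k+1), \qquad A_2 := \sum_{k\ \mathrm{even}} (\alpha_k+1), \qquad \frac{1}{p_i} := \frac{A_i}{A_1+A_2-1}. \]
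If $\psi$ is bounded, measurable, and supported sufficiently near $x_0$, then there is a constant $C$ such that, for all measurable $F,G \subset \R^d$,
\[ \left| \int_U \chi_F(\pi_1(x)) \chi_G(\pi_2(x)) \psi(x)\,dx \right| \leq C |F|^{1/p_1} |G|^{1/p_2}. \]
\end{theorem}

The original proof of theorem \ref{interval} uses an integral kernel for divided differences, a length defined by ratios of Vandermonde integrals, and a tree of intervals with $n$ generations. Its last stage merges the leaves of the tree by choosing a stable gap between interpolation nodes \cite[proposition 3]{g2009}. Proposition \ref{gap} below makes the same choice of gap, and that idea is Gressman's. The new observation is that averaging over the nodes makes all the preceding stages unnecessary. Interpolation at separated points of a set is itself a standard device for sublevel set estimates; see Carbery, Christ, and Wright \cite{ccw}.

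There are two later approaches. Christ, Dendrinos, Stovall, and Street \cite[section 2]{cdss} reprove the restricted weak-type estimate on the way to strong-type bounds. Their substitute for theorem \ref{interval} comes from $n$ successive stopping-time constructions and a case analysis of the complex roots of $p$. It has an unspecified fraction in place of $\frac{1-\epsilon}{n}$, and an additional gain which is not sought here. Gressman \cite[section 3.1]{g2019}, \cite[lemma 1]{g2022} treats general finite-dimensional spaces of functions. The latter lemma, proved by maximizing a determinant over the unit ball of $L^1$, quickly gives the case $j=0$ of \eqref{ineq} on a large set; further steps are then needed to extract an interval and to control derivatives. The present argument obtains the interval, the fraction, and the derivatives at once, with no iteration and no compactness.

The proof of theorem \ref{average} follows Christ's method of refinements \cite{christ}, in the form used in \cite{tw,g2009,cdss}, with two simplifications. In \cite{g2009,cdss} one first discards short fibers and then selects an interval in every remaining fiber, and this selection has to be made measurable. Here one just deletes the points at which the desired inequality fails, and applies theorem \ref{interval} to the deleted set. Also, the lifting and parametrization of fibers in \cite{g2009}, and the nilpotent Lie group theory in \cite{cdss}, are replaced by a short induction which makes the flows polynomial in local coordinates. The existence of such coordinates is known from work of Kawski \cite{kawski} and Grabowski \cite{grabowski}. Beyond calculus and basic measure theory, only B\'ezout's theorem and the area formula are quoted.

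\section{Pointwise lower bounds for integrals}

This section proves theorem \ref{interval}. The same averaging also gives a statement about arbitrary measures, which is not needed for theorems \ref{interval} and \ref{average}:
\begin{theorem}\label{general}
Let $\mu$ be a Borel probability measure on an open interval $H$, let $n \geq 1$, and let $0<\epsilon<1$. There is a compact set $E \subset H$ with at most $n$ components and $\mu(E) \geq 1-\epsilon$ such that
\[ \sup_E |f| \leq \frac{3n^2 2^n}{\epsilon} \int |f|\,d\mu \]
for every real $f \in C^n(H)$ whose $n$-th derivative does not change sign.
\end{theorem}
This strengthens \cite[theorem 4]{g2009}, which also assumes that a supremum of $|f^{(n)}|$ is comparable to an infimum, and whose constant depends on their ratio.

\subsection{A stable gap}

\begin{proposition}\label{gap}
For any nodes $t_0 < \cdots < t_n$ there is an index $k = k(t) \in \{1,\ldots,n\}$, a Borel function of the nodes, such that
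\begin{equation}\label{gapineq}
(t_k - t_{k-1})^j \sup_{[t_{k-1},t_k]} |p^{(j)}| \leq 2^n n! \sum_{i=0}^n |p(t_i)|
\end{equation}
for every polynomial $p$ of degree at most $n$ and every $j = 0,\ldots,n$.
\end{proposition}
\begin{proof}
Let $W_i := \prod_{l \neq i} |t_i - t_l|$ and choose $m$ to minimize $W_m$. Let $[t_{k-1},t_k]$ be the gap joining $t_m$ to the nearest other node, and let $r$ be its length. Break ties by taking the least index. Put $r_l := |t_m - t_l|$ for $l \neq m$ and $r_m := r$. For every $s$ in the gap and all $l$ and $i$,
\begin{equation}\label{distances}
r \leq r_l, \qquad |s - t_l| \leq 2r_l, \qquad \prod_{l \neq i} r_l = \frac{r}{r_i} W_m \leq W_m.
\end{equation}
Lagrange's formula reads $p(s) = \sum_i \pm\, p(t_i) W_i^{-1} \prod_{l \neq i}(s - t_l)$. The $j$-th derivative of the product is a sum of at most $n!$ terms, each obtained by dropping $j$ factors. By \eqref{distances}, each term has modulus at most $2^n r^{-j} W_m$. Since $W_m \leq W_i$, this proves \eqref{gapineq}.
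\end{proof}

\subsection{Averaging over the nodes: theorems \ref{interval} and \ref{general}}

\begin{proof}[Proof of theorem \ref{interval}]
Assume that $0<|K|<\infty$. (If $|K|=0$, let $I$ be any bounded interval. If $|K|=\infty$, let $I = \R$; the integral is then infinite unless $p=0$.) Put
\[ h := \frac{1-\epsilon}{n}|K|, \qquad \sigma := \frac{\epsilon}{n+1}|K|. \]
Since $s \mapsto |K \cap (-\infty,s]|$ is continuous, there are compact intervals $I_1,\ldots,I_n$ which cut $K$, from left to right, into pieces
\[ S_0,\ K \cap I_1,\ S_1,\ \ldots,\ K \cap I_n,\ S_n \qquad \text{with } |S_i| = \sigma,\ |K \cap I_k| = h. \]
By the pigeonhole principle, the index $k(t)$ takes a single value $k$ on a set $T \subset S_0 \times \cdots \times S_n$ of measure at least $\sigma^{n+1}/n$. Let $I := I_k$. For $t \in T$ the gap $[t_{k-1},t_k]$ contains $I$, so its length is at least $h$. Integrating \eqref{gapineq} over $T$ gives
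\[ \frac{\sigma^{n+1}}{n}\, h^j \sup_I |p^{(j)}| \leq 2^n n! \sum_{i=0}^n \sigma^n \int_{S_i} |p| \leq 2^n n!\, \sigma^n \int_K |p|, \]
and \eqref{ineq} follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{general}]
For nodes $t_0 \leq \cdots \leq t_n$ in $H$ there is again a Borel choice of $k$ such that, for all $f$ as in the theorem,
\begin{equation}\label{convexgap}
\sup_{[t_{k-1},t_k]} |f| \leq 2^n \sum_{i=0}^n |f(t_i)|.
\end{equation}
Indeed, if two nodes coincide, take the first gap of length zero. Otherwise take the gap of proposition \ref{gap}, and let $s$ be an interior point of it. For $a \in \{k-1,k\}$, let $L_a$ be the polynomial of degree less than $n$ which interpolates $f$ at the nodes other than $t_a$. By the usual remainder formula,
\[ f(s) - L_a(s) = \frac{f^{(n)}(\xi_a)}{n!} \prod_{l \neq a}(s-t_l) \]
for some $\xi_a \in H$. The two products have opposite signs, so $f(s)$ lies between $L_{k-1}(s)$ and $L_k(s)$. The coefficient of $f(t_i)$ in $L_a(s)$ has modulus $W_i^{-1}|t_a - t_i| \prod_{l \neq i,a}|s-t_l|$. This is at most $2^n$, by \eqref{distances} applied to the points $s$ and $t_a$. Hence \eqref{convexgap} holds.

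Let $q : (0,1) \to H$ be the quantile function of $\mu$, which is nondecreasing and carries Lebesgue measure to $\mu$. Put $M := \lceil 2n/\epsilon \rceil \leq 3n/\epsilon$ and $H_a := [q(\frac{a-1}{M}), q(\frac{a}{M})]$ for $1<a<M$. Call such an index $a$ good if
\[ \sup_{H_a}|f| \leq n 2^n M \int |f|\,d\mu \]
for all $f$ as in the theorem, and bad otherwise.

Among any $n$ indices $a_1 < \cdots < a_n$, no two of them consecutive, one is good. To see this, choose integers $1 \leq b_0 < a_1 < b_1 < \cdots < a_n < b_n \leq M$ and use the nodes $t_i = q(u_i)$ with $u_i \in (\frac{b_i-1}{M},\frac{b_i}{M})$. Some value of $k$ occurs on a set of $u$ of measure at least $M^{-n-1}/n$. Since $H_{a_k} \subset [t_{k-1},t_k]$, integrating \eqref{convexgap} over this set shows that $a_k$ is good.

Consequently there are at most $n-1$ bad indices of each parity, and the bad indices form at most $n-1$ runs of consecutive integers. The union $E$ of the intervals $H_a$ with $a$ good thus has at most $n$ components, and $\mu(E) \geq (M-2n)/M \geq 1-\epsilon$.
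\end{proof}

\section{Restricted weak-type estimates for polynomial curves}

The proof of theorem \ref{average} has two parts. The first is the refinement argument. The second is the proof of the following proposition, which is the only place where the vanishing of long commutators is used.
\begin{proposition}\label{coordinates}
Under the hypotheses of theorem \ref{average}, there are a diffeomorphism $\Psi$ from a neighborhood of $0 \in \R^{d+1}$ onto a neighborhood of $x_0 = \Psi(0)$ and a polynomial map $\Gamma : \R^{d+1} \times \R^{d+1} \to \R^{d+1}$ such that $\Gamma(0,0)=0$ and, for all small $u$ and $t$,
\begin{equation}\label{conjugate}
\Phi_{\Psi(u)}(t) = \Psi(\Gamma(u,t)).
\end{equation}
\end{proposition}

\subsection{Refinement by deletion and the main argument}

\begin{proposition}\label{delete}
Fix $n \geq 1$. For every sufficiently small $\eta>0$ there are a neighborhood $V$ of $x_0$ and a constant $C_0$ with the following property. Let $\Omega \subset V$ be compact, let $E \subset \Omega$ be Borel, let $i \in \{1,2\}$, and let $\delta > 0$. Let $E'$ be the set of $x \in E$ such that
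\begin{equation}\label{good}
\int_{-2\eta}^{2\eta} |p(t)|\, \chi_E(\exp(tX_i)(x))\,dt \geq \delta^{j+1} |p^{(j)}(0)|
\end{equation}
for all polynomials $p$ of degree at most $n$ and all $j = 0,\ldots,n$. Then $E'$ is Borel, and
\[ |E \setminus E'| \leq C_0 \delta\, |\pi_i(\Omega)|, \qquad |\Omega| \leq C_0 |\pi_i(\Omega)|. \]
\end{proposition}
\begin{proof}
It suffices to test \eqref{good} on polynomials with rational coefficients, so $E'$ is Borel. Let $\rho_i$ be a smooth local right inverse of $\pi_i$ with $\rho_i(\pi_i(x_0)) = x_0$. Since $X_i$ spans the kernel of $d\pi_i$, for small $\eta$ the map
\[ (y,s) \mapsto \exp(sX_i)(\rho_i(y)), \qquad |y - \pi_i(x_0)| < \eta,\quad |s| < \eta, \]
is a coordinate system with bounded Jacobian. In it, $\pi_i(y,s) = y$ and $X_i = \partial_s$. Let $V$ be the intersection of the two coordinate patches. The bound for $|\Omega|$ follows from Fubini's theorem.

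Fix $y$ and let $K := \{ s : (y,s) \in E \setminus E' \}$. Put $c := c_{n,1/2} \leq 1$ and suppose that $c|K| \geq \delta$. Take $s \in K \cap I$, where $I$ is given by theorem \ref{interval} with $\epsilon = 1/2$. At $x = (y,s)$, the left side of \eqref{good} is at least
\[ \int_K |p(\tau-s)|\,d\tau \geq c|K|^{j+1} |p^{(j)}(0)| \geq \delta^{j+1} |p^{(j)}(0)| \]
for all $p$ and $j$. Thus $x \in E'$, which contradicts $s \in K$. Hence $|K| < \delta/c$ for every $y$, and integration over $y \in \pi_i(\Omega)$ completes the proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{average}]
Take $\Psi$ and $\Gamma$ from proposition \ref{coordinates}, with the domain of $\Psi$ so small that $|\det D\Psi|$ is bounded below. Let $P_u(t) := \det D_t\Gamma(u,t)$, and let $n \geq 1$ bound its degree. By \eqref{conjugate}, $J_{x_0}$ is a smooth multiple of $P_0$ near $t=0$. The Leibniz rule therefore gives a multiindex $\beta \leq \alpha$ with $\partial^\beta P_0(0) \neq 0$; in particular $|\beta| \leq n$. Choose $\eta$ and $V$ as in proposition \ref{delete}, and so small that \eqref{conjugate} holds and $|\partial^\beta P_u(0)| \gtrsim 1$ whenever $\Psi(u) \in V$ and $t \in Q := (-2\eta,2\eta)^{d+1}$. Implicit constants will not depend on the set $\Omega$ below.

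Let $\Omega \subset V$ be compact with $|\Omega|>0$, and put
\[ \delta_i := \frac{|\Omega|}{(d+2)\,C_0\, |\pi_i(\Omega)|} \leq 1 \quad (i=1,2), \qquad \delta_{k+2} := \delta_k. \]
Starting from $\Omega_0 := \Omega$, let $\Omega_k := (\Omega_{k-1})'$ be given by proposition \ref{delete} for the field $X_k$ and the number $\delta_k$. Each step deletes measure at most $|\Omega|/(d+2)$, so there is a point $x = \Psi(u) \in \Omega_{d+1}$.

Write $t^{(k)} := (0,\ldots,0,t_{k+1},\ldots,t_{d+1})$ and
\[ M_k := \int \chi_{\Omega_k}(\Phi_x(t^{(k)}))\, \bigl| \partial_1^{\beta_1} \cdots \partial_k^{\beta_k} P_u(t^{(k)}) \bigr|\, dt_{k+1} \cdots dt_{d+1}, \]
each variable ranging over $(-2\eta,2\eta)$. Thus $M_{d+1} = |\partial^\beta P_u(0)| \gtrsim 1$. Since $\Phi_x(t^{(k-1)}) = \exp(t_kX_k)(\Phi_x(t^{(k)}))$, inequality \eqref{good} applies to the $t_k$-integral in $M_{k-1}$ whenever $\Phi_x(t^{(k)}) \in \Omega_k$. It gives $M_{k-1} \geq \delta_k^{\beta_k+1} M_k$. As $\delta_k \leq 1$ and $\beta \leq \alpha$, it follows that
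\[ M_0 \gtrsim \delta_1^{A_1} \delta_2^{A_2}. \]

On the other hand, B\'ezout's theorem \cite[section 8.4]{fulton} shows that a polynomial map of $\R^{d+1}$ to itself of degree at most $N$ takes any given value at no more than $N^{d+1}$ points where its Jacobian is nonzero. With $N := \deg \Gamma$, the area formula \cite[theorem 3.2.3]{federer} for $t \mapsto \Gamma(u,t)$ gives
\begin{align*}
M_0 &= \int_{\Psi^{-1}(\Omega)} \#\{ t \in Q : \Gamma(u,t) = v,\ P_u(t) \neq 0 \}\,dv \\
&\leq N^{d+1} |\Psi^{-1}(\Omega)| \lesssim |\Omega|.
\end{align*}
Hence $\delta_1^{A_1}\delta_2^{A_2} \lesssim |\Omega|$, which rearranges to
\[ |\Omega| \lesssim |\pi_1(\Omega)|^{1/p_1} |\pi_2(\Omega)|^{1/p_2}. \]
Taking the supremum over compact subsets $\Omega$ of $V \cap \pi_1^{-1}(F) \cap \pi_2^{-1}(G)$ proves the theorem for every bounded $\psi$ supported in $V$.
\end{proof}

\subsection{Coordinates in which the curves are polynomial}

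The coordinates below are the familiar Malcev coordinates of the second kind, but no Lie group has to be constructed in order to use them.

\begin{proof}[Proof of proposition \ref{coordinates}]
Let $\g$ be the real span of the fields $X_w$, which is finite-dimensional. By the Jacobi identity, $[X_w,X_{w'}]$ is a linear combination of fields $X_v$ with $v$ of length $|w|+|w'|$. Put $\g_0 := \{X \in \g : X(x_0) = 0\}$. As long as $\g_{k-1} \neq \g$, choose a longest word $w$ with $X_w \notin \g_{k-1}$, and set $Y_k := X_w$ and $\g_k := \g_{k-1} \oplus \R Y_k$. By the choice of $w$,
\begin{equation}\label{flag}
[Y_k,\g] \subset \g_{k-1}.
\end{equation}
The process ends with $\g_m = \g$. The vectors $Y_1(x_0),\ldots,Y_m(x_0)$ are linearly independent by the definition of $\g_0$, so $m \leq d+1$. For small $u \in \R^k$ let
\[ \Psi_k(u) := \exp(u_kY_k) \circ \cdots \circ \exp(u_1Y_1)(x_0). \]

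Call a vector field on $\R^k$ triangular if it has the form $\sum_{l} a_l(u_{l+1},\ldots,u_k)\,\partial_{l}$ with polynomial coefficients $a_l$. The claim is that for every $X \in \g_k$ there is a triangular field $\widetilde X$ on $\R^k$ with
\[ d\Psi_k(\widetilde X) = X \circ \Psi_k \quad \text{near } 0. \]
For $k=0$ this says that $X(x_0)=0$. For $k \geq 1$, the field $\partial_k$ serves for $Y_k$, so by linearity it remains to treat $X \in \g_{k-1}$. The fields $Z_r := (\operatorname{ad} Y_k)^r X$ lie in $\g_{k-1}$ by \eqref{flag}, and vanish for large $r$. The Lie derivative identity $\frac{d}{d\tau} \exp(\tau Y)^*Z = \exp(\tau Y)^*[Y,Z]$ and Taylor's formula give the finite expansion
\[ \exp(u_kY_k)^*X = \sum_r \frac{u_k^r}{r!} Z_r. \]
By induction each $Z_r$ has a triangular counterpart $\widetilde Z_r$ on $\R^{k-1}$, taken to be zero when $Z_r=0$. Since $\Psi_k = \exp(u_kY_k) \circ \Psi_{k-1}$, the triangular field $\widetilde X := \sum_r \frac{u_k^r}{r!} \widetilde Z_r$ serves for $X$. This proves the claim.

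The flow of a triangular field is polynomial in the time and the initial point, as one sees by solving for $u_m, u_{m-1},\ldots,u_1$ in turn. Hence, with $\widetilde X_1$ and $\widetilde X_2$ the counterparts of $X_1$ and $X_2$ on $\R^m$, the map
\[ \Gamma(u,t) := \exp(t_1\widetilde X_1) \circ \cdots \circ \exp(t_{d+1}\widetilde X_{d+1})(u) \]
is polynomial. The map $\Psi := \Psi_m$ carries integral curves of $\widetilde X_i$ to integral curves of $X_i$, which gives \eqref{conjugate}. If $m<d+1$, then $\Phi_{x_0}$ would factor through $\R^m$, and $J_{x_0}$ would vanish identically near $0$, contrary to hypothesis. So $m=d+1$. Finally, $\Psi$ is a diffeomorphism near $0$ because the vectors $\partial_k\Psi(0) = Y_k(x_0)$ are independent.
\end{proof}

\end{document}
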